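# Juggling commutes with adding a ball

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leskelä and Varpanen proved that the juggler's exclusion process with memoryless throws reaches a Gibbs equilibrium in finite nonrandom time, and they found its law at every time. We give a short, self-contained proof. The convergence follows from one identity, checked in two lines: a step of the process commutes with inserting an extra ball.

## 1. The theorem

A *configuration* is a finite set of sites in $\mathbb Z_+=\{0,1,2,\dots\}$, each holding one ball. Fix $\alpha\in(0,1)$. To *insert* a ball into a configuration $C$, let it walk upward from site $0$, passing occupied sites and stopping at each vacant site with probability $1-\alpha$. It stops at $y\notin C$ with probability
$$
\nu_C(y)=(1-\alpha)\,\alpha^{h_C(y)},\qquad h_C(y)=|\{0,\dots,y-1\}\setminus C|.
$$
Let $G_k(C)$ be the result of $k$ successive insertions into $C$. Equivalently, the $i$-th ball takes the $(\xi_i+1)$-th vacant site, where the $\xi_i$ are independent and $\Pr(\xi_i=j)=(1-\alpha)\alpha^j$. So $G_k(C)$ is the "noncolliding union" $U(C,\xi_1,\dots,\xi_k)$ of [1].

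The *memoryless juggler's exclusion process* $(X_t)$ is the following Markov chain. At each step, remove the ball at $0$, if there is one, and move all other balls down by one. Then, if a ball was removed, insert it again. This reinsertion is called a *throw*.

**Theorem 1** (Leskelä–Varpanen). *Let $X_0=A$ with $|A|=n\ge1$, and put*
$$
k(t)=|\{x\in A:x<t\}|,\qquad A^{(t)}=\{x-t:x\in A,\ x\ge t\}.
$$

**(a)** *For every $t\ge0$, $X_t$ has the law of $G_{k(t)}(A^{(t)})$. In particular, $X_t$ has the law of $G_n(\varnothing)$ for all $t>\max A$.*

**(b)** *The law of $G_n(\varnothing)$ is the unique equilibrium of the $n$-ball process.*

**(c)** *For configurations $B\supseteq C$ with $|B\setminus C|=k$,*
$$
\Pr(G_k(C)=B)=\frac{\alpha^{H_C(B)}}{Z_k},\qquad
H_C(B)=\sum_{x\in B\setminus C}h_C(x),\qquad
Z_k=\prod_{j=1}^k\frac{\alpha^{j-1}}{1-\alpha^j}.
$$
*In particular, with $\beta=-\log\alpha$, the equilibrium is the Gibbs measure $Z_n^{-1}e^{-\beta\sum_{x\in B}x}$, and $Z_n=\prod_{j=1}^n e^\beta/(e^{\beta j}-1)$.*

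This is the main result of [1], comprising Theorems 3.6–3.9 in the arXiv numbering.

### Previous work

The proof in [1] rests on a one-step evolution lemma for $G_k(C)$ (Lemma 3.5 there). That lemma is derived from two lemmas on the conditional laws of $G_k(C)$, supported by an appendix of six lemmas on shifts and unions. Uniqueness comes from a Foster–Lyapunov theorem. Part (c) is proved by a separate induction, summing over the position of the last ball.

Later work gives short proofs of stationarity. Ayyer, Bouttier, Corteel and Nunzi [3] check the balance equations by a telescoping sum, for more general throw distributions. Knutson [5] obtains the Gibbs measure from random matrices over a finite field and checks its stationarity for the reversed chain. These balance computations do not give (a).

Finite-time convergence has been proved for other juggling chains, on finite state spaces, by constructing enriched chains and projecting them [3, 4, 6]. Engström, Leskelä and Varpanen [2] use the finite-time statement in (a), quoting it from [1]. I know of no earlier proof of (a) other than the original.

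### What is new

We let the transition operator $P$ act on configurations of all sizes at once, and observe that it commutes with the insertion operator $T$. In this language, the evolution lemma of [1] says that $PT^k=T^kP$ for all $k$. So only the case $k=1$ needs proof, and that case takes two lines.

This removes the conditioning lemmas, the appendix and the appeal to an ergodic theorem. No balance equation or enriched chain is needed, and the equilibrium does not have to be guessed. The proof of (a) and (b) also applies unchanged to a larger family of throw rules (Section 3).

Section 2 is the complete proof of Theorem 1 and uses no outside result. The independent Section 4 treats the other theorem of [1], on ergodicity for general throws.

The encoding of configurations by words is standard in juggling [3, 7], and commutation relations are a familiar tool for Markov chains [9]. Repeated insertion is also the sampling rule for the infinite Mallows permutation of Gnedin and Olshanski [8].

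## 2. Proof of Theorem 1

Write a configuration as an infinite word, starting at site $0$, with ${\bullet}$ for a ball and ${\circ}$ for a vacancy. Thus ${\bullet}w$ and ${\circ}w$ are the word $w$ with one letter put in front, and $A^{(t)}$ is $A$ with its first $t$ letters deleted.

Let $Tw$ be the law of the configuration after one insertion into $w$. Let $Pw$ be its law after one step of the process. Identify each word with the point mass at that word, and extend $T$, $P$ and the two prefixing maps linearly to probability distributions. Then $G_k(C)$ has law $T^kC$, and $X_t$ has law $P^tA$.

Looking at site $0$, the definitions read
$$
T({\bullet}w)={\bullet}Tw,\qquad T({\circ}w)=(1-\alpha)\,{\bullet}w+\alpha\,{\circ}Tw, \tag{1}
$$
$$
P({\bullet}w)=Tw,\qquad P({\circ}w)=w. \tag{2}
$$
By linearity, these also hold when $w$ is a distribution.

**Lemma.** $PT=TP$.

*Proof.* By (1) and (2),
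$$
\begin{aligned}
PT({\bullet}w)&=P({\bullet}Tw)=TTw=TP({\bullet}w),\\
PT({\circ}w)&=(1-\alpha)\,Tw+\alpha\,Tw=Tw=TP({\circ}w).\qquad\square
\end{aligned}
$$

**Proof of (a).** We show by induction that $P^tA=T^{k(t)}A^{(t)}$. This is trivial for $t=0$. By (2), $PA^{(t)}$ equals $TA^{(t+1)}$ if $t\in A$, and $A^{(t+1)}$ otherwise. So the lemma gives
$$
P^{t+1}A=PT^{k(t)}A^{(t)}=T^{k(t)}PA^{(t)}=T^{k(t+1)}A^{(t+1)}.\qquad\square
$$

**Proof of (b).** Let $\pi=T^n\varnothing$. Since $P\varnothing=\varnothing$, the lemma gives $P\pi=T^nP\varnothing=\pi$. If $\mu$ is any $n$-ball equilibrium, then (a) and dominated convergence give
$$
\mu=P^t\mu=\sum_A\mu(A)\,P^tA\longrightarrow\pi\qquad(t\to\infty),
$$
so $\mu=\pi$. $\square$

**Proof of (c).** Insert $k\ge1$ balls. If site $0$ is occupied, all of them pass it. If it is vacant, then all of them pass it with probability $\alpha^k$, and otherwise exactly one stops there. The balls that pass are inserted, one after another, into the rest of the word. That is, iterating (1) gives
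$$
T^k({\bullet}w)={\bullet}T^kw,\qquad
T^k({\circ}w)=(1-\alpha^k)\,{\bullet}T^{k-1}w+\alpha^k\,{\circ}T^kw. \tag{3}
$$
Use (3) to compute the probability of $B$ under $T^kC$ one letter at a time. When $j$ balls remain to be placed, a site of $C$ contributes the factor $1$, a site of $B\setminus C$ contributes $1-\alpha^j$, and a site outside $B$ contributes $\alpha^j$.

The sites of $B\setminus C$ together contribute $\prod_{j=1}^k(1-\alpha^j)$. At a site $v\notin B$, the number $j$ counts the points of $B\setminus C$ above $v$. So the total exponent of $\alpha$ from these sites is the number of pairs $v<x$ with $v\notin B$ and $x\in B\setminus C$. The energy $H_C(B)$ counts these pairs together with the $\binom k2$ pairs inside $B\setminus C$. Hence
$$
\Pr(G_k(C)=B)=\alpha^{H_C(B)-\binom k2}\prod_{j=1}^k(1-\alpha^j)=\frac{\alpha^{H_C(B)}}{Z_k}.\qquad\square
$$

## 3. An extension with the same proof

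The lemma uses only that the two weights in (1) add up to one. They may therefore depend on $w$.

**Corollary 2.** *Let $\alpha(\cdot)$ be any function from configurations to $[0,1]$ with $\alpha(\varnothing)<1$. Change the insertion rule so that the ball passes a vacant site with probability $\alpha(w)$, where $w$ is the word formed by the sites strictly above it. Define $G_k$ and $(X_t)$ using this rule. Then parts (a) and (b) of Theorem 1 still hold.*

*Proof.* Above the highest ball, the inserted ball stops at each site with probability $1-\alpha(\varnothing)>0$, so $T$ is well defined. For every word $w$, (1) holds with $\alpha(w)$ in place of $\alpha$. Equation (2) is unchanged, for words and for distributions. The proofs of the lemma, (a) and (b) use nothing else. $\square$

## 4. Complement: general throws

Now fix $n$ and let the throw laws be arbitrary. When the other $n-1$ balls have moved down to $C$, the thrown ball goes to a site with law $\nu_C$, where $\nu_C$ is any probability measure on $\mathbb Z_+\setminus C$. As in [1], assume that
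$$
\nu_C\bigl(\min(\mathbb Z_+\setminus C)\bigr)>0\quad\text{for all }C. \tag{4}
$$
Theorem 2.2 of [1] states that the process is ergodic if the family $(\nu_C)$ is uniformly integrable, meaning that $\sup_C\sum_{y>K}y\,\nu_C(y)\to0$ as $K\to\infty$. The next statement contains that theorem. We use the ground state as in [1], but replace the Foster–Lyapunov theorem by a direct count.

**Theorem 3.** *Assume (4), and suppose that for some integer $K\ge0$,*
$$
\varepsilon:=\sup_C\sum_{y>K}(y-K)\,\nu_C(y)<1.
$$
*Then the process has a unique equilibrium and converges to it in total variation from every initial configuration.*

We use two textbook facts about countable Markov chains [10, Chapter 1]. First, the $t$-step return probabilities of a transient or null recurrent state tend to $0$. Second, an irreducible, aperiodic, positive recurrent chain has an equilibrium, to which it converges in total variation from every state.

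*Proof.* Let $F$ be the finite set of $n$-ball configurations inside $\{0,\dots,K\}$. A throw to height $y$ keeps its ball above $K$ for $\max(y-K,0)$ time steps, and there is at most one throw per step. Balls not yet thrown can be above $K$ only at times $t<\max A$. So, for every initial configuration $A$ and every $N$,
$$
\sum_{t<N}\Pr\nolimits_A(X_t\notin F)\le\max A+\varepsilon N.
$$
Therefore $\limsup_t\Pr_A(X_t\in F)\ge1-\varepsilon$.

Let $g=\{0,\dots,n-1\}$. A throw to the lowest vacancy has height at most $n-1$. If only such throws are made, the maximum height decreases until the chain reaches $g$, and the chain then stays at $g$. By (4) and the finiteness of $F$, there are $m$ and $\delta>0$ such that $\Pr_B(X_m=g)\ge\delta$ for all $B\in F$. Hence
$$
\limsup_t\Pr\nolimits_A(X_t=g)\ge c:=\delta(1-\varepsilon)>0\quad\text{for every }A.
$$

Taking $A=g$ shows that $g$ is positive recurrent. It is aperiodic because it can follow itself. Moreover, each $A$ has a time $t(A)$ with $\Pr_A(X_{t(A)}=g)\ge c/2$, so by repeated attempts the chain reaches $g$ almost surely. The convergence theorem, applied to the closed class of $g$, now gives convergence from every $A$. Uniqueness follows as in Theorem 1(b). $\square$

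Leskelä and Varpanen ask in [1, Section 5] whether bounded means can replace uniform integrability. They cannot.

**Proposition 4.** *There is a two-ball process that satisfies (4), has all mean throw heights below $4$, and has no equilibrium.*

*Proof.* For $b\ge1$, let $\nu_{\{b\}}$ put mass $1/(b+1)$ on $4b+3$ and the rest on $0$. Let $\nu_{\{0\}}$ put mass $1/2$ on each of $1$ and $3$. Then (4) holds and all means are below $4$. For every $b\ge0$, call the throw to $4b+3$ *high*.

From $\{0,j\}$ with $j\ge2$, the chain makes a high throw with probability $1/j$ and otherwise moves to $\{0,j-1\}$. At $\{0,1\}$ it waits until it makes a high throw. Starting at $\{0,h\}$, the first high throw is therefore made from $\{0,J\}$, where
$$
\Pr(J=j)=\frac1j\prod_{i=j+1}^h\Bigl(1-\frac1i\Bigr)=\frac1h,\qquad 1\le j\le h.
$$
The balls then fall to $\{0,3J\}$, and a new round begins.

The successive values of $h$ can thus be realized as $h_{r+1}=3\lceil h_rU_r\rceil\ge3U_rh_r$, with the $U_r$ independent and uniform on $(0,1)$. Since $\mathrm E\log(3U_r)=\log3-1>0$, the strong law of large numbers gives $h_r\to\infty$ almost surely. A round visits $\{0,1\}$ only if $J=1$, so this state is transient. It is accessible from every state by (4). Hence every state is transient, and there is no equilibrium. $\square$

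## References

1. L. Leskelä and H. Varpanen, Juggler's exclusion process, *J. Appl. Probab.* 49 (2012), 266–279. arXiv:1104.3397.
2. A. Engström, L. Leskelä and H. Varpanen, Geometric juggling with $q$-analogues, *Discrete Math.* 338 (2015), 1067–1074. arXiv:1310.2725.
3. A. Ayyer, J. Bouttier, S. Corteel and F. Nunzi, Multivariate juggling probabilities, *Electron. J. Probab.* 20 (2015), 1–29. arXiv:1402.3752.
4. A. Ayyer, J. Bouttier, S. Corteel, S. Linusson and F. Nunzi, Bumping sequences and multispecies juggling. arXiv:1504.02688.
5. A. Knutson, Randomly juggling backwards. arXiv:1601.06391.
6. A. Ayyer and S. Linusson, Reverse juggling processes. arXiv:1706.03956.
7. G. S. Warrington, Juggling probabilities, *Amer. Math. Monthly* 112 (2005), 105–118.
8. A. Gnedin and G. Olshanski, $q$-exchangeability via quasi-invariance, *Ann. Probab.* 38 (2010), 2103–2135.
9. J. Fulman, Commutation relations and Markov chains, *Probab. Theory Related Fields* 144 (2009), 99–136.
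10. J. R. Norris, *Markov Chains*, Cambridge University Press, 1997.
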